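\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\def\mbR{\mathbb{R}}
\def\bv{\mathbf{v}}
\def\bn{\mathbf{n}}
\def\by{\mathbf{y}}
\def\mcT{\mathcal{T}}
\def\mcF{\mathcal{F}}
\def\mcH{\mathcal{H}}
\def\mcE{\mathcal{E}}
\def\Div{{\rm div}}

\begin{document}

\title[Topology and total curvature of steady Euler flows]{Finite topology, finite total curvature and the ends of steady Euler flows in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a bounded $C^1$ steady Euler flow in the plane has finite total curvature if and only if an explicit topological count of the superlevel sets of its Bernoulli function is integrable. For flows of finite total flux this becomes an exact Gauss--Bonnet formula. In particular, a bounded flow whose streamline pattern has finite topology has finite total curvature, unless its pressure tends to $+\infty$ and all its regular streamlines are closed. If the topology and the flux are finite and no streamline is closed, the flow is either a shear flow or a balanced junction of finitely many asymptotically straight jets. Nothing is assumed about the vorticity or the stagnation set. The proof has three steps. First, we cut the ends of the flow along curves on which the direction of the velocity is controlled. Second, a length--area argument shows that almost every level set of the pressure is compact. Third, we show that the gradient image of the Airy stress function is a convex polygon, whose sides give the jets.
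\end{abstract}

\maketitle

\section{Introduction}

We consider steady flows of an ideal incompressible fluid filling the plane,
\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\,\bv=0\qquad\hbox{in }\mbR^2,
\end{equation}
with velocity $\bv=(v_1,v_2)$ and pressure $P$ of class $C^1$. We write $\bv=\nabla^\perp u=(-\partial_{x_2}u,\partial_{x_1}u)$, and denote the vorticity and the Bernoulli function by
\[
\omega=\Delta u,\qquad H=P+\tfrac12|\bv|^2 .
\]
The flow is a shear flow if $u$ depends on one Euclidean coordinate only. Every solution of $\Delta u=F'(u)$ gives a solution of \eqref{Euler} with $H=F(u)$.

Hamel and Nadirashvili proved that a bounded flow whose speed has a positive lower bound is a shear flow, first in a strip \cite{HN1} and then in the plane \cite{HN2}. To treat stagnation points, Gui, Xie and Xu \cite{GXX1} introduced the total curvature
\[
\mcT(\bv)=\int\bigl(|\nabla\bv|^2-|\nabla|\bv||^2\bigr)\,dx=\int_{\{\bv\ne0\}}|\bv|^2|\nabla\theta|^2\,dx,
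\]
where $\theta$ is a local angle of $\bv$. It vanishes exactly for shear flows. With its help, shear flows have been characterized by the directions they omit in the plane \cite{GXX1}, and by the topology of their streamlines in a periodic channel \cite{GXX2} and in an infinite strip \cite{GWXY}.

The next class to understand is that of flows with finite total curvature. Gui, Li, Xie and Xu \cite{GLXX} showed that the pressure of a bounded flow in this class converges in the far field, and that the flow is a shear flow if it has no essential stagnation point. There the finiteness of $\mcT$ is a hypothesis, and one would like to know which flows satisfy it. For minimal surfaces the corresponding question has a topological answer. By Collin's theorem \cite{Collin}, a properly embedded minimal surface in $\mbR^3$ with finite topology and at least two ends has finite total curvature. Gui, Wang, Xu and Yang \cite{GWXY} obtained a first result of this kind for Euler flows: in a strip, $\mcT$ is finite when almost all streamlines are longitudinal.

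In this paper we answer the question for all bounded flows in the plane, whatever their streamline pattern. We then describe the ends of the non-shear flows that have no eddies.

To state the results we need some notation. A \emph{regular streamline} is a connected component of a level set of $u$ which contains no stagnation point. It is a Jordan curve or a properly embedded line, and $H$ takes a constant value $H_\Gamma$ on such a curve $\Gamma$. For almost every $t$, the set $\{H=t\}$ is a locally finite union of regular streamlines (Lemma~\ref{lem_regular}). For a connected component $S$ of $\{H>t\}$, let $c(S)$ be the number of its holes, that is, of bounded components of $\mbR^2\setminus S$. Let $\ell(S)$ be the number of unbounded components of $\partial S$. We set
\[
\beta(S)=\begin{cases}2c(S)&\hbox{if }\mbR^2\setminus S\hbox{ is compact},\\ \max\{2c(S)+\ell(S)-2,\,0\}&\hbox{otherwise},\end{cases}
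\qquad
\beta(t)=\sum_S\beta(S).
\]
Thus strips and bounded annuli are not counted. Integrals of $\beta$ are understood as upper integrals. The \emph{total flux} of the flow is
\[
\mcF=\int_{\mbR}\#\{\hbox{components of }u^{-1}(r)\}\,dr .
\]

Our main result is the following.

\begin{theorem}\label{thm_main}
Let $\bv,P\in C^1(\mbR^2)$ solve \eqref{Euler}, with $M=\sup|\bv|<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pressure has a limit $P_\infty\in[-\infty,+\infty]$ as $|x|\to\infty$ if and only if $\beta(t)<\infty$ for almost every $t$.
\item The total curvature is finite if and only if $\int_\mbR\beta\,dt<\infty$. More precisely, with an absolute constant $C$,
\[
\pi\int_\mbR\beta\,dt-\pi M^2\le\mcT(\bv)\le C\Bigl(\int_\mbR\beta\,dt+M^2\Bigr).
\]
\item If $\mcF<\infty$, then $\displaystyle\mcT(\bv)=\pi\int_\mbR\beta\,dt$, where both sides may be infinite.
\end{enumerate}
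\end{theorem}

The function $\beta$ can be bounded in terms of the streamline pattern alone. We say that the flow has \emph{finite topology} if there is an integer $k\ge2$ such that, among any $k+1$ regular streamlines, one separates two of the others. Informally, the tree of streamlines has at most $k$ leaves. The next result is an analogue of Collin's theorem.

\begin{theorem}\label{thm_topology}
Let $(\bv,P)$ be as in Theorem~\ref{thm_main} and have finite topology. Then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ has a finite limit at infinity and $\mcT(\bv)<\infty$;
\item $P\to+\infty$ at infinity and every regular streamline is closed.
\end{enumerate}
\end{theorem}

For flows without eddies we determine the structure at infinity. Below, $B_R$ is the open disc of radius $R$ about the origin.

\begin{theorem}\label{thm_jets}
Let $(\bv,P)$ be as in Theorem~\ref{thm_main}, with finite topology, finite total flux, and no closed regular streamline. Then either $\bv$ is a shear flow, or there are $N\ge3$ distinct unit vectors $e_1,\dots,e_N$ and numbers $\sigma_j>0$, with $\sum_j\sigma_je_j=0$, for which the following holds.
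\begin{enumerate}[label=\textup{(\roman*)}]
\item Along each end of each unbounded regular streamline $\Gamma$ there is a $j$ such that
\[
\frac{x}{|x|}\longrightarrow e_j,\qquad \bv(x)\longrightarrow\pm\sqrt{2(H_\Gamma-P_\infty)}\;e_j .
\]
\item As $R\to\infty$, in the sense of Radon measures,
\[
R\,(\bv\otimes\bv)(Rx)\rightharpoonup\sum_{j=1}^N\sigma_j\,e_j\otimes e_j\;\mcH^1|_{\mbR_+e_j},\qquad R\,|P(Rx)-P_\infty|\rightharpoonup0 .
\]
In particular, $R^{-1}\int_{B_R}|\bv|^2\,dx\to\sum_j\sigma_j$.
\end{enumerate}
\end{theorem}

For semilinear equations these results take the following form.

\begin{coro}\label{cor_semilinear}
Let $F\in C^2(\mbR)$, and let $u$ be a bounded solution of $\Delta u=F'(u)$ in $\mbR^2$. Assume that almost every level set of $u$ has at most $k$ components.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
\int_{\mbR^2}\bigl(|D^2u|^2-|\nabla|\nabla u||^2\bigr)\,dx\le2\pi k\int_{\inf u}^{\sup u}|F'(r)|\,dr .
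\]
Moreover, $F(u)-\frac12|\nabla u|^2$ converges at infinity, and every limit of translates $u(\cdot+x_i)$ with $|x_i|\to\infty$ is one-dimensional.
\item Assume also that $F\ge0$ has finitely many critical points and that $\inf F(u)=0$. Then either $u$ is one-dimensional, or conclusions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm_jets} hold with $P_\infty=0$. In the second case the energy $\int_{B_R}(\frac12|\nabla u|^2+F(u))\,dx$ grows linearly in $R$.
\end{enumerate}
\end{coro}

We add some comments on these statements.

\begin{remark}
Some restriction on the growth of $\bv$ is needed. The flow with $u=x_2+x_1^2$ has $\beta\equiv0$, but $P=2x_2-\frac12$ and $\mcT=\infty$. Alternative \textup{(b)} of Theorem~\ref{thm_topology} occurs for circular flows with $|\bv|=1$ outside a disc, and these have infinite total curvature.
\end{remark}

\begin{remark}
Counting stagnation points cannot replace $\beta$. De Regibus and Ruiz \cite{DR} constructed bounded non-shear flows in the plane with no stagnation point. On a closed regular level curve of $P$ the velocity has nonzero degree, so such flows have no such curves. By Theorem~\ref{thm_main}\textup{(i)}, they all have $\beta=\infty$ on a set of positive measure. This observation contains the Liouville theorem of \cite{HN2}, in whose setting the streamlines are linearly ordered.
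\end{remark}

\begin{remark}
For the Allen--Cahn potential $F=\frac14(1-u^2)^2$, the condition $\inf F(u)=0$ means $\sup|u|=1$. Wang and Wei \cite{WW} proved that solutions of finite Morse index have finitely many ends and linear energy growth. Corollary~\ref{cor_semilinear} assumes no stability and allows degenerate wells. The saddle solution of \cite{DFP} illustrates all three theorems. It has $\beta=2$ on $(0,\frac14)$, $\mcT=\pi/2$ and $N=4$.
\end{remark}

\begin{remark}
In Theorem~\ref{thm_jets}, the absence of closed streamlines is used only to show that $P_\infty$ is finite and $P\ge P_\infty$; see Proposition~\ref{prop_jets}. We do not determine the ends when $P-P_\infty$ changes sign.
\end{remark}

Let us describe the method. In \cite{GWXY}, the total curvature is expressed through the turning of the streamlines between two cross sections. The number of arcs involved is controlled by the flux through the sections. In the plane this argument breaks down, because the flux through $\partial B_R$ can be of order $R$, and a streamline can fold across $\partial B_R$ any number of times.

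We start instead from the formula $\mcT=\int\Theta(t)\,dt$ of \cite{GLXX}, where $\Theta(t)$ is the total rotation of $\bv$ along $\{P=t\}$. This level set lies in $\{H>t\}$. On each component of $\{H>t\}$ we define $W$ by
\[
\nabla W=\frac{\nabla u}{\sqrt{2(H-t)}} .
\]
Functions of this type occur in connection with Modica's estimate \cite{CGS,Modica}. The relevant property here is that $|\nabla W|>1$ exactly where $P<t$. The main new idea is to truncate the ends of $\{H>t\}$ along the level curves of
\[
|x|+|W-w|,\qquad w\in\mbR .
\]
Where $P<t$, the normal to such a curve stays within a right angle of $\pm\nabla u$. Where $P>t$, it stays within a right angle of the radial direction. The theorem of turning tangents therefore computes $\Theta$ up to terms that can be averaged, however much the streamlines fold or spiral. The largest of these terms is absorbed by a length--area argument in the manner of Ahlfors \cite{Ahlfors}.

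For Theorem~\ref{thm_jets} we use the convex Airy stress function. For the Allen--Cahn equation, its blow-down was studied by Wang \cite{Wang} under the assumption of linear energy growth; see also \cite{Smyrnelis}. We derive the linear growth from the bound on $\Theta$, by an integration by parts along the level curves of $P$.

Section~\ref{sec_levels} contains preliminary facts on level sets. Section~\ref{sec_GB} establishes the Gauss--Bonnet formula for truncated domains. Theorems~\ref{thm_main} and~\ref{thm_topology} are proved in Section~\ref{sec_finite}, and Theorem~\ref{thm_jets} and Corollary~\ref{cor_semilinear} in Section~\ref{sec_asymptotic}.

\section{Level sets of the pressure}\label{sec_levels}

In this section we express the total curvature through the level sets of $P$ and record two elementary estimates. From now on, $(\bv,P)$ is as in Theorem~\ref{thm_main}. We write $\nu=\nabla u/|\nabla u|$ and $e_r=x/|x|$.

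The momentum equation can be written in the two forms
\begin{equation}\label{eq_forms}
\nabla H=\omega\nabla u,\qquad \nabla^\perp P=v_1\nabla v_2-v_2\nabla v_1=|\bv|^2\nabla\theta ,
\end{equation}
the last expression being valid where $\bv\neq0$. Hence, near any point where $\bv\ne0$, we have $H=h(u)$ for some $h\in C^1$, and in the weak sense
\begin{equation}\label{eq_P}
\Div\,(|\bv|^{-2}\nabla P)=0 .
\end{equation}
If $P$ is constant, every particle moves with constant velocity. Trajectories do not cross, so $\bv$ is then a shear flow.

We call $t$ \emph{regular} if it is a regular value of both $P$ and $H$.

\begin{lemma}\label{lem_regular}
Almost every $t$ is regular. For regular $t$, the set $\{H=t\}$ is a locally finite union of regular streamlines on which $P<t$, and $\{P\le t\le H\}$ contains no stagnation point.
\end{lemma}

\begin{proof}
Since $\Delta P=2\det\nabla\bv$ is continuous, $P\in W^{2,p}_{\rm loc}$ for all $p<\infty$. The critical values of a function in $W^{2,p}_{\rm loc}(\mbR^2)$ with $p>2$ form a null set \cite{dP}. At a stagnation point, $\nabla P=0$ and $H=P$, so the values of $H$ at such points also form a null set. Elsewhere $H=h(u)$ locally, and the one-dimensional Sard theorem applies to $h$. This proves the first assertion.

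Let $t$ be regular. Near a point of $\{H=t\}$ we have $\nabla u\ne0$ and $h'\ne0$, so $\{H=t\}$ coincides locally with a level curve of $u$. Finally, a stagnation point in $\{P\le t\le H\}$ would be a critical point with $P=H=t$.
\end{proof}

For regular $t$, orient $\{P=t\}$ as the boundary of $\{P<t\}$. By \eqref{eq_forms}, $\theta$ is strictly increasing along it. For a Borel set $E$, put
\[
\Theta(t,E)=\int_{\{P=t\}\cap E}d\theta=\int_{\{P=t\}\cap E}\frac{|\nabla P|}{|\bv|^2}\,ds,\qquad\Theta(t)=\Theta(t,\mbR^2).
\]
Each closed component of $\{P=t\}$ contributes a positive multiple of $2\pi$. As in \cite{GLXX}, the coarea formula gives
\begin{equation}\label{eq_coarea}
\mcT(\bv)=\int_{\{\bv\ne0\}}\frac{|\nabla P|^2}{|\bv|^2}\,dx=\int_\mbR\Theta(t)\,dt .
\end{equation}

The error terms will be measured by
\[
\lambda_\rho(t)=\frac1{\rho^2}\int_{\{P=t\}\cap B_\rho}\frac{|\bv|^2}{|\nabla P|}\,ds+\frac1{\rho^2}\int_{\{P<t<H\}\cap B_\rho}\frac{|\bv|}{\sqrt{2(H-t)}}\,dx
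\]
and by $\lambda(t)=\liminf\lambda_\rho(t)$, where $\rho\to\infty$ through the integers. We have $\int_P^H(2(H-t))^{-1/2}dt=|\bv|$. So the coarea formula and Fubini's theorem give $\int\lambda_\rho\,dt\le2\rho^{-2}\int_{B_\rho}|\bv|^2dx$, and Fatou's lemma yields
\begin{equation}\label{eq_lambda}
\int_\mbR\lambda(t)\,dt\le2\pi M^2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_length}
\mcH^1(\{P=t\}\cap E)\le\rho\sqrt{\lambda_\rho(t)\,\Theta(t,E)}\qquad\hbox{for }E\subset B_\rho .
\end{equation}

\begin{lemma}\label{lem_compact}
If $t$ is regular and $\Theta(t)+\lambda(t)<\infty$, then $\{P=t\}$ is compact.
\end{lemma}

\begin{proof}
There are at most $\Theta(t)/2\pi$ closed components. An unbounded component would have length at least $\rho/2$ in $B_\rho\setminus B_{\rho/2}$ for all large $\rho$. Then \eqref{eq_length} would give $\frac14\le\lambda_\rho(t)\,\Theta(t,\mbR^2\setminus B_{\rho/2})$. The right side tends to zero along a sequence, a contradiction.
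\end{proof}

For a family $\mathcal A$ of regular streamlines, define its flux by
\[
\mu(\mathcal A)=\int_\mbR\#\{\Gamma\in\mathcal A:\ u=r\hbox{ on }\Gamma\}\,dr .
\]
To see that $\mu$ is a measure, take countably many open arcs transversal to $\bv$ which together meet all nonconstant trajectories. Remove from each arc the relatively open set of points whose trajectories meet an earlier arc. Each regular streamline meets the remaining Borel set exactly once, and $\mu$ is the measure $|du|$ on this set. By Sard's theorem, the total mass of $\mu$ is $\mcF$.

\begin{lemma}\label{lem_flux}
If $\gamma$ is a compact $C^1$ arc and $g$ is continuous on $H(\gamma)$, then
\[
\Bigl|\int_\gamma g(H)\,du\Bigr|\le\int_{\{\Gamma:\ \Gamma\cap\gamma\ne\emptyset\}}|g(H_\Gamma)|\,d\mu(\Gamma).
\]
\end{lemma}

\begin{proof}
By the area formula, the integral on the left equals $\int\sum_{\Gamma\subset u^{-1}(r)}g(H_\Gamma)\,i_\Gamma\,dr$, where $i_\Gamma$ is the signed number of crossings of $\Gamma$ by $\gamma$. A regular streamline separates the plane into two parts, so $|i_\Gamma|\le1$.
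\end{proof}

\section{A Gauss--Bonnet formula}\label{sec_GB}

In this section we fix a regular $t$ and a component $S$ of $\{H>t\}$, and compute $\Theta$ on suitable compact parts of $\overline S$.

By Lemma~\ref{lem_regular}, the form $d\theta$ is closed in a neighborhood of $\overline S\cap\{P\le t\}$. If this set is compact, Stokes' theorem gives $\Theta(t,S)=-\int_{\partial S}d\theta$. Since $\bv$ is tangent to $\partial S$, the right side is $2\pi(c(S)-1)$ if $S$ is bounded, and $2\pi c(S)$ otherwise. As $\Theta\ge0$, we obtain
\begin{equation}\label{eq_compact-case}
\Theta(t,S)=\pi\beta(S)\qquad\hbox{whenever }\overline S\cap\{P\le t\}\hbox{ is compact}.
\end{equation}
The remaining cases require a truncation.

\begin{lemma}\label{lem_W}
There is a function $W\in C(\overline S)\cap C^2(S)$ with $\nabla W=\nabla u/\sqrt{2(H-t)}$ in $S$. It is constant on each component of $\partial S$, and $|\nabla W|-1$ has the same sign as $t-P$.
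\end{lemma}

\begin{proof}
For $g\in C^1(\mbR)$, the form $g(H)\,du$ is closed in $\mbR^2$ by \eqref{eq_forms}. Given a loop in $S$, choose $g$ equal to $(2(\cdot-t))^{-1/2}$ on the values which $H$ takes on the loop. This shows that $du/\sqrt{2(H-t)}$ is exact in $S$.

Near a point of $\partial S$ we have $H=h(u)$ with $h(r)=t$ and $h'(r)\ne0$. So there
\begin{equation}\label{eq_W-boundary}
W={\rm const}+\int_r^u\frac{ds}{\sqrt{2(h(s)-t)}},
\end{equation}
and the integral converges. Finally, $|\nabla W|^2=(H-P)/(H-t)$.
\end{proof}

We will freely replace $W$ by $-W$. For $w\in\mbR$, consider the proper continuous function
\[
\zeta=|x|+|W-w|\qquad\hbox{on }\overline S .
\]
We call $w$ \emph{admissible} if $w\notin W(\partial S)$ and $w$ is a regular value both of $W$ and of its restriction to $S\cap\{P=t\}$. Given such a $w$, we call $R$ \emph{admissible} if the following conditions hold:
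\begin{enumerate}[label=\textup{(\alph*)}]
\item $\zeta\neq R$ at the origin and on the countable set $\{W=w\}\cap\{P=t\}$;
\item $R$ is a regular value of $\zeta$ on $S\setminus\{W=w\}$;
\item $R$ is a regular value of the restrictions of $\zeta$ to the curves $\partial S$, $\{W=w\}$ and $S\cap\{P=t\}$.
\end{enumerate}
By Sard's theorem, almost every $w$ is admissible, and then so is almost every $R$.

For admissible $w$ and $R$, the set $\{\zeta=R\}$ consists of finitely many disjoint simple piecewise $C^1$ curves, which we call \emph{cuts}. Each cut is closed or has both endpoints on $\partial S$, and it crosses $\{P=t\}$ transversally. The boundary of $\{\zeta\le R\}$ has two kinds of special points.

Near a point where a cut meets $\{W=w\}$, the pair $(|x|,W)$ is a coordinate system. So $\{\zeta\le R\}$ has a convex corner there, with exterior angle in $(0,\pi)$.

Near an endpoint of a cut, $(|x|,u)$ is a coordinate system. By \eqref{eq_W-boundary}, $u$ is a $C^1$ function of $W$ whose derivative vanishes on $\partial S$. Hence the cut is $C^1$ up to its endpoint and is tangent to $\partial S$. Call a component of $\partial S$ \emph{inward} if $|W-w|$ increases on entering $S$ across it. At an endpoint on an inward component, $\{\zeta\le R\}$ has a cusp with exterior angle $\pi$. At the other endpoints its boundary is $C^1$.

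A \emph{truncation} of $S$ is a component $D^0$ of $\{\zeta\le R\}$. The corresponding \emph{filled truncation} is the union of $D^0$ with all bounded components of $\overline S\setminus D^0$. For admissible parameters, both are compact surfaces bounded by cuts and by parts of $\partial S$.

\begin{prop}\label{prop_GB}
Let $w,R$ be admissible and let $D$ be a truncation, filled or not. Denote by
\begin{itemize}
\item $\iota$ the number of arcs in which $D$ meets the inward components of $\partial S$, closed curves not being counted;
\item $m$ the number of corners of $\partial D$ in $\{W=w\}\cap\{P<t\}$;
\item $n$ the number of points of $\partial D\cap\{P=t\}$;
\item $A$ the integral of $d\arg x$ over $\partial D\cap\{P>t\}$.
\end{itemize}
Then, with $\chi$ the Euler characteristic,
\begin{equation}\label{eq_GB}
\bigl|\Theta(t,D)+2\pi\chi(D)-2\pi\iota-\pi m-A\bigr|\le\pi n .
\end{equation}
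\end{prop}

\begin{proof}
Orient $\partial D$ positively and let $\bn$ be its outer normal. On a cut, $\bn$ is the direction of
\[
\nabla\zeta=e_r+\nabla|W-w| .
\]
Define a piecewise continuous unit field $\by$ along $\partial D$ as follows. On $\partial S$, let $\by=\bn$. On the cuts, let $\by$ be the direction of $\nabla|W-w|$ where $P<t$, and let $\by=e_r$ where $P>t$.

By Lemma~\ref{lem_W}, on the cuts $\by$ is the direction of the longer summand of $\nabla\zeta$. So the angle $\delta$ from $\bn$ to $\by$ lies in $(-\frac\pi2,\frac\pi2)$. The same is true of its one-sided limits on $\{P=t\}$, because $\nabla\zeta\ne0$ there. At the endpoints of the cuts $\delta\to0$, because $|\nabla W|\to\infty$.

On $\partial D\cap\{P<t\}$ we have $\by=\pm\nu$. Stokes' theorem on $D\cap\{P\le t\}$ therefore shows that the variation of $\arg\by$ over the smooth pieces of $\partial D$ equals
\[
\int_{\partial D\cap\{P<t\}}d\theta+A=-\Theta(t,D)+A .
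\]
By the theorem of turning tangents, the same variation equals $2\pi\chi(D)-\sum J$. The sum is over the points separating the pieces, and $J$ is the exterior angle plus the jump of $\delta$. Modulo $2\pi$, $J$ is the jump of $\arg\by$.

At the endpoint of a cut, $J=\pi$ on an inward component and $J=0$ otherwise. These points contribute $2\pi\iota$. At a corner on $\{W=w\}$ we have $-\pi<J<2\pi$. If $P<t$ there, then $\by$ changes sign, so $J=\pi$. If $P>t$, then $\by$ is continuous, so $J=0$. At a point of $\{P=t\}$ the exterior angle is zero, so $|J|<\pi$. Summing these contributions gives \eqref{eq_GB}.
\end{proof}

Suppose now that $S$ is unbounded and that $c(S)$ and $\ell(S)$ are finite. A \emph{core} is a compact connected subset of $\overline S$ which contains the closed components of $\partial S$ and meets the unbounded ones. Every compact subset of $\overline S$ is contained in a core.

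\begin{lemma}\label{lem_filled}
The sign of $W$ can be chosen so that the following holds. Let $w>\max_{\partial S}W$ and $R$ be admissible, and let $\zeta<R$ on a core. Then the filled truncation $D$ built on the component containing this core satisfies
\[
-2\pi\chi(D)+2\pi\iota\le\pi\bigl(2c(S)+\ell(S)-2\bigr)\le\pi\beta(S).
\]
\end{lemma}

\begin{proof}
Choose the sign so that $W$ decreases on entering $S$ across at most half of the unbounded components of $\partial S$. For $w>\max_{\partial S}W$, these are exactly the unbounded inward components.

Since $D$ is filled, a bounded component of $\mbR^2\setminus D$ contains no point of $\overline S$. So the holes of $D$ are those of $S$, and $\chi(D)=1-c(S)$.

Let $\Gamma$ be an unbounded component of $\partial S$. Two points of $D\cap\Gamma$ can be joined by an arc through the interior of $D$. Together with the arc of $\Gamma$ between them, it bounds a Jordan domain. Any point of $\overline S\setminus D$ in the closure of this domain would lie in a bounded component of $\overline S\setminus D$, and there are none. Hence $D\cap\Gamma$ is a single arc, and $2\iota\le\ell(S)$.
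\end{proof}

\section{Finiteness of the total curvature}\label{sec_finite}

In this section we compare $\Theta(t)$ with $\beta(t)$ and prove Theorems~\ref{thm_main} and~\ref{thm_topology}. The letter $C$ denotes absolute constants. The main estimate is the following upper bound.

\begin{prop}\label{prop_upper}
For every regular $t$,
\[\Theta(t)\le C\bigl(1+\beta(t)+\lambda(t)\bigr).
\]
\end{prop}

\begin{proof}
We may assume $\beta(t)<\infty$, so that $c(S)$ and $\ell(S)$ are finite for every $S$. The bounded components are covered by \eqref{eq_compact-case}. Take finitely many unbounded components and a core in each, and let $Z$ be the union of these cores. It suffices to bound $\Theta(t,Z)$ by the right side.

On each chosen component, fix $W$ with the sign given by Lemma~\ref{lem_filled}. Below, all sets are restricted to the chosen components. Let $\rho=5L$ be an integer with $L>\max_Z(|x|+|W|)$, and write $\lambda_\rho=\lambda_\rho(t)$. By the coarea formula, there is an admissible $w\in(L,2L)$ such that
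\begin{equation}\label{eq_choice-w}
\mcH^1\bigl(\{W=w\}\cap\{P<t\}\cap B_\rho\bigr)\le\frac2L\int_{\{P<t<H\}\cap B_\rho}|\nabla W|\,dx\le50L\lambda_\rho .
\end{equation}
Then $w>\max_{\partial S}W$ for each chosen $S$, and $\zeta<4L$ on $Z$.

For $4L\le R<5L$, let $D_R$ be the union of the filled truncations built on the cores. These sets increase with $R$, and their cuts lie in $B_\rho$. Put
\[
\mcE(R)=\Theta(t,D_R\cap B_\rho).
\]
This function is nondecreasing, and it is bounded by $\Theta(t,B_\rho)<\infty$. By Proposition~\ref{prop_GB} and Lemma~\ref{lem_filled}, for almost every $R$,
\begin{equation}\label{eq_ER}
\mcE(R)\le\pi\beta(t)+\pi m(R)+\pi n(R)+A(R),
\end{equation}
where $m$, $n$ and $A$ are summed over the chosen components.

We average the last three terms over an interval $(R,R')\subset(4L,5L)$. On $\{W=w\}$ we have $\zeta=|x|$, so \eqref{eq_choice-w} bounds the integral of $m$ by $50L\lambda_\rho$. On $\{P\ge t\}$ we have $|\nabla\zeta|\le2$. Hence, by the coarea formula, the integral of $|A|$ is at most $\int_{B_\rho}2|x|^{-1}dx=20\pi L$. For the same reason, and by \eqref{eq_length}, the integral of $n$ is at most
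\[
2\,\mcH^1\bigl(\{P=t\}\cap D_{R'}\cap B_\rho\bigr)\le10L\sqrt{\lambda_\rho\,\mcE(R')} .
\]
Inserting these bounds in \eqref{eq_ER} and using Young's inequality, we obtain
\[
\mcE(R)\le\frac18\,\mcE(R')+\pi\beta(t)+C(1+\lambda_\rho)\frac{L^2}{(R'-R)^2}\qquad\hbox{for }4L\le R<R'<5L .
\]
Iterate this inequality along $R_j=(5-2^{-j})L$. Since $\mcE$ is bounded and $\sum8^{-j}4^j<\infty$, we find
\[
\Theta(t,Z)\le\mcE(4L)\le C\bigl(1+\beta(t)+\lambda_\rho\bigr).
\]
Taking the lower limit as $\rho\to\infty$ completes the proof.
\end{proof}

When the level set of $P$ is compact, Proposition~\ref{prop_GB} also gives a lower bound.

\begin{lemma}\label{lemma_lower}
Let $t$ be regular and let $\{P=t\}$ be compact. Then
\[
\Theta(t)\ge\pi\beta(t)-2\pi .
\]
Moreover, $\Theta(t)=\pi\beta(t)$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P>t$ near infinity;
\item $H<t$ near infinity;
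\item $W$ is bounded on every component of $\{H>t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq_compact-case} covers cases (a) and (b), as well as all bounded components. So we may assume that $P<t$ near infinity, and consider an unbounded component $S$. The set $\overline S\cap\{P\ge t\}$ is then compact.

Select finitely many components of $\partial S$, say $c'$ closed ones and $\ell'$ unbounded ones. Take an admissible $w$ larger than $|W|$ on all of them, with the sign of $W$ chosen so that at least half of the selected unbounded ones are inward. For large admissible $R$, there is a truncation $D$ which contains $\overline S\cap\{P\ge t\}$ and the selected closed curves, and which meets the selected unbounded curves. For this $D$ we have $n=0$, $A=0$, $\chi(D)\le1-c'$ and $2\iota\ge\ell'$. By \eqref{eq_GB},
\[
\Theta(t,S)\ge\pi(2c'+\ell'-2).
\]
Hence $\Theta(t,S)\ge\pi\beta(S)$, unless $S$ has compact complement. There is at most one such component, and it satisfies $\Theta(t,S)\ge\pi\beta(S)-2\pi$. This proves the inequality, and shows that $\beta(t)<\infty$.

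Assume finally that $W$ is bounded. Then $S$ cannot have compact complement. Otherwise $|\nabla W|>1$ outside a disc, and $W$ would increase by an arbitrarily large amount along gradient lines starting far away. Now apply Lemma~\ref{lem_filled} with $w>\sup|W|$ and with a core containing $\overline S\cap\{P\ge t\}$. Then $m=n=A=0$, and \eqref{eq_GB} gives $\Theta(t,S)\le\pi\beta(S)$.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) Suppose that $\beta<\infty$ almost everywhere. By \eqref{eq_lambda}, Proposition~\ref{prop_upper} and Lemma~\ref{lem_compact}, $\{P=t\}$ is compact for almost every $t$. The exterior of a disc is connected, so no such $t$ lies strictly between the lower and upper limits of $P$ at infinity. Hence these limits coincide. Conversely, if $P_\infty$ exists, then $\{P=t\}$ is compact for $t\ne P_\infty$. For regular $t\neq P_\infty$ we then have $\Theta(t)<\infty$, and $\beta(t)<\infty$ by Lemma~\ref{lemma_lower}.

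(ii) If $\mcT(\bv)<\infty$, then $\Theta<\infty$ almost everywhere, and $P_\infty$ exists by Lemma~\ref{lem_compact} and the argument just given. If $\int\beta\,dt<\infty$, then $P_\infty$ exists by (i). In both (ii) and (iii) we may therefore assume that $P_\infty$ exists, since otherwise $\mcT(\bv)$ and $\int\beta\,dt$ are both infinite.

Let $I=[P_\infty,P_\infty+M^2/2]$, which we take to be empty if $P_\infty=\pm\infty$. For regular $t\notin I$, case (a) or (b) of Lemma~\ref{lemma_lower} gives $\Theta(t)=\pi\beta(t)$. For almost every $t\in I$,
\[
\pi\beta(t)-2\pi\le\Theta(t)\le C\bigl(1+\beta(t)+\lambda(t)\bigr).
\]
Integrating, and using \eqref{eq_coarea} and \eqref{eq_lambda}, we obtain (ii).

(iii) By Lemma~\ref{lem_flux}, the oscillation of $W$ on any component of $\{H>t\}$ is at most
\[
\Lambda(t)=\int_{\{H_\Gamma>t\}}\frac{d\mu(\Gamma)}{\sqrt{2(H_\Gamma-t)}} .
\]
By Fubini's theorem, $\int_a^b\Lambda\,dt\le\mcF\sqrt{2(b-a)}$ for all $a<b$. So case (c) of Lemma~\ref{lemma_lower} applies for almost every $t$, and
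\begin{equation}\label{eq_exact}
\Theta(t)=\pi\beta(t)\qquad\hbox{for almost every }t .
\end{equation}
Together with \eqref{eq_coarea}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_topology}]
We first show that $\beta(t)\le4k$ for regular $t$. Let $b(S)$ be the number of components of $\partial S$. None of these curves separates two others, so $b(S)\le k$.

The boundary curves of finitely many components $S$ divide the plane into regions. These regions are the vertices of a tree whose edges are the curves, and each $S$ is a vertex of degree $b(S)$. The tree has at least $\sum(b(S)-2)_+$ leaves, and none of the curves adjacent to leaves separates two others. Hence $\sum_S(b(S)-2)_+\le k$. Moreover, the holes of the unbounded components are pairwise disjoint, so there are at most $k$ of them. Now $\beta(S)\le2(b(S)-2)_+$ for bounded $S$, and $\beta(S)\le2c(S)+(b(S)-2)_+$ for unbounded $S$. Thus $\beta(t)\le4k$, and $P_\infty$ exists by Theorem~\ref{thm_main}.

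If $P_\infty$ is finite, then $H$ is bounded. So $\beta$ vanishes outside a bounded interval, and $\mcT(\bv)<\infty$. If $P_\infty=+\infty$, then $H\to+\infty$, so every regular streamline is bounded and hence closed.

It remains to exclude $P_\infty=-\infty$. In that case $H\to-\infty$. Given a disc $B$, take a regular $t<\inf_BP$. The component $S$ of $\{H>t\}$ containing $B$ is bounded, and it meets $\{P=t\}$ because $P<t$ on $\partial S$. By \eqref{eq_compact-case}, $\beta(S)>0$, so $S$ has a hole. This hole is bounded by a regular streamline and is disjoint from $B$. Repeating the argument with larger and larger discs, we find infinitely many closed regular streamlines with disjoint interiors. This contradicts the finiteness of the topology.
\end{proof}

\section{Asymptotic behavior}\label{sec_asymptotic}

In this section we prove Theorem~\ref{thm_jets} and Corollary~\ref{cor_semilinear}. Both follow from the next proposition, in which closed streamlines are allowed.

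\begin{prop}\label{prop_jets}
Assume that $\mcF<\infty$, that $\beta$ is essentially bounded, and that $P\ge0$, $P\not\equiv0$ and $P_\infty=0$. Then there are $e_j$ and $\sigma_j$ as in Theorem~\ref{thm_jets} for which conclusions \textup{(i)} and \textup{(ii)} of that theorem hold.
\end{prop}

We keep these assumptions until the proposition is proved. By \eqref{eq_exact}, there is a constant $\Theta_0$ such that $\Theta(t)\le\Theta_0$ for almost every $t$. From now on, $t$ ranges over the positive regular values with this property. The sets $U_t=\{P>t\}$ are bounded. Each component of $\{P>0\}$ contains a closed component of $\{P=t\}$ for small $t$, so $\{P>0\}$ has at most $\Theta_0/2\pi$ components.

The symmetric tensor $\bv\otimes\bv+PI$ is divergence free. Hence there is a function $\Phi$, the Airy stress function, such that
\begin{equation}\label{eq_Airy}
D^2\Phi=\nabla u\otimes\nabla u+PI .
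\end{equation}
It is convex because $P\ge0$.

\begin{lemma}\label{lem_positive}
We have $P>0$ wherever $\bv\ne0$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq_P} and the strong maximum principle, $P$ vanishes on a component of $\{\bv\neq0\}$. A particle in this component moves with constant velocity along a full line, with direction $e$ say. On this line $\partial_{ee}\Phi=0$. A convex function which is affine on one line is affine on every parallel line. So $P\le\partial_{ee}\Phi=0$ everywhere, a contradiction.
\end{proof}

Let $K$ be the closure of $\nabla\Phi(\mbR^2)$. We use some standard facts from convex analysis \cite{Rock}. The set $K$ is convex, and its interior is contained in $\nabla\Phi(\mbR^2)$. If $K$ is bounded, then $\Phi(Rx)/R$ converges locally uniformly, as $R\to\infty$, to the support function $h_K$ of $K$. Put
\[
\Psi_t=\nabla\Phi-tx,\qquad V_t=\Psi_t(U_t).
\]
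By \eqref{eq_Airy}, $\Psi_t$ is a local diffeomorphism in $U_t$. So $V_t$ is a bounded open set, and $\partial V_t\subset\Psi_t(\{P=t\})$.

Let $\gamma$ be an arc of $\{P=t\}$. Along $\gamma$,
\[
d\Psi_t=\nabla u\,du=\nu\,dQ,\qquad\hbox{where }\ dQ=|\bv|\,du=\sqrt{2(H-t)}\,du .
\]
Let $\mu[\gamma]\le\mcF$ be the flux of the regular streamlines which meet $\gamma$. By Lemma~\ref{lem_flux}, the oscillation of $Q$ on $\gamma$ is at most $M\mu[\gamma]$. For $x,y\in\gamma$, normalize $Q(x)=0$ and integrate by parts. Since $|d\nu|=d\theta$, this gives
\begin{equation}\label{eq_parts}
|\Psi_t(y)-\Psi_t(x)-Q(y)\nu(y)|\le M\mu[\gamma]\,\Theta(t,\gamma),\qquad|Q(y)|\le M\mu[\gamma].
\end{equation}

\begin{lemma}\label{lem_K}
The set $K$ is compact with nonempty interior, and the indicator function of $V_t$ converges in $L^1$ to that of $K$ as $t\to0$.
\end{lemma}

\begin{proof}
On $\{P>0\}$, the Hessian of $\Phi$ is positive definite and $\nabla\Phi$ is injective. On $\{P=0\}$, its determinant vanishes. So $K$ has nonempty interior, $\nabla\Phi(\{P>0\})$ has full measure in $K$, and
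\[
|K|=\int_{\{P>0\}}\det D^2\Phi\,dx .
\]

By \eqref{eq_parts}, the images under $\Psi_t$ of the components of $\{P=t\}$ have diameters with sum at most $2M\mcF\Theta_0$. Every line which meets $V_t$ meets $\partial V_t$. So every orthogonal projection of $V_t$ onto a line has measure at most $2M\mcF\Theta_0$, and the image of each component of $U_t$ has at most this diameter. Letting $t\to0$, we see that $\nabla\Phi$ is bounded on each of the finitely many components of $\{P>0\}$. Hence $K$ is compact.

Next, $|V_t|\le\int_{U_t}\det(D^2\Phi-tI)\,dx\le|K|$. By the implicit function theorem, each point of $\nabla\Phi(\{P>0\})$ belongs to $V_t$ for all small $t$. Thus $|K\setminus V_t|\to0$, and consequently $|V_t\setminus K|\to0$.
\end{proof}

By a \emph{side} of $K$ we mean a maximal nondegenerate segment in $\partial K$. There are at most countably many sides.

\begin{lemma}\label{lem_direction}
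Along each end of an unbounded regular streamline, $x/|x|$ converges to the outer normal $e$ of a side of $K$, and $\nu\cdot e\to0$.
\end{lemma}

\begin{proof}
Let $u=r$ and $H=h_0$ on the streamline. Then $h_0>0$. Choose $\rho$ such that $P\le h_0/4$ outside $B_\rho$. Represent the end by a closed half $E$ of the streamline, lying outside $B_{\rho+1}$, with initial point $x_0$.

We first bound the vorticity near $E$. Let $Y(x,s)$ be the flow of $\nabla u/|\nabla u|^2$, so that $u(Y(x,s))=r+s$ for $x\in E$. Fix $0<\varepsilon<\sqrt{h_0}$ such that $h(s)=H(Y(x_0,s))$ is defined and at least $3h_0/4$ for $|s|\le\varepsilon$. Consider the set of $x\in E$ for which $Y(x,s)$ is defined and $H(Y(x,s))=h(s)$ for all $|s|\le\varepsilon$. For such $x$, the trajectory stays in $\{H\ge3h_0/4\}\setminus B_\rho$, where $|\bv|^2\ge h_0$, and within distance one of $x$. So this set is closed. It is also open, because $H$ is constant along curves on which $u$ is constant. Hence it is all of $E$.

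The set $Y(E\times[-\varepsilon,\varepsilon])$ is closed, and its boundary lies in the union of $\{|u-r|=\varepsilon\}$ and the compact arc through $x_0$. Therefore it contains the disc of radius $2d=\varepsilon/M$ about every distant point $x\in E$. In these discs $\omega=h'(u-r)$ is uniformly bounded and $|\bv|^2\ge h_0$. So in slightly smaller discs, \eqref{eq_P} is uniformly elliptic with uniformly H\"older continuous coefficients. Since $P\to0$, Schauder estimates show that $\nabla P$, and hence $\nabla\theta$, tends to zero uniformly in the discs of radius $d$. By \eqref{eq_Airy}, as $x\to\infty$ in $E$,
\begin{equation}\label{eq_jump}
\nabla\Phi(x+d\nu(x))-\nabla\Phi(x)=a(x)\nu(x)+o(1),\qquad dh_0\le a(x)\le dM^2 .
\end{equation}

Suppose that $x_i\to\infty$ in $\mbR^2$ and $x_i/|x_i|\to e$. By convexity, $\nabla\Phi(x_i)\cdot x_i\ge\Phi(x_i)-\Phi(0)$. So all limit points of $\nabla\Phi(x_i)$ lie in the face $\{p\in K:p\cdot e=h_K(e)\}$. Apply this to both terms on the left of \eqref{eq_jump}. It follows that every limit point $e$ of $x/|x|$ on $E$ is the outer normal of a side, and that $\nu\cdot e\to0$ along the corresponding sequence. The set of these limit points is connected and countable, so it is a single point.
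\end{proof}

\begin{lemma}\label{lem_finite}
Only finitely many directions $e$ occur in Lemma~\ref{lem_direction}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_positive}, each regular streamline lies in one of the finitely many components of $\{P>0\}$. Consider $q$ disjoint ends in the same component, whose directions have angles $\alpha_1<\dots<\alpha_q<\alpha_{q+1}=\alpha_1+2\pi$. For small $t$, their initial points belong to one component of $U_t$. Let $\gamma$ be the outer boundary of this component, and let $x_j$ be the last point of the $j$-th end on $\gamma$. These points lie on $\gamma$ in the counterclockwise order of the directions, and they tend to infinity as $t\to0$. By Lemma~\ref{lem_direction}, $\theta(x_j)\to\alpha_j$ modulo $\pi$.

Along $\gamma$, run counterclockwise, $\theta$ decreases. If $d_j\ge0$ is the decrease from $x_j$ to the next point, then $d_j+\alpha_{j+1}-\alpha_j$ is within $o(1)$ of a multiple of $\pi$. This multiple must be positive. Summing over $j$ and letting $t\to0$, we get $\Theta_0+2\pi\ge q\pi$.
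\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_jets}]
The main point is that $K$ is a polygon. Let $\mathcal D$ be the finite set of angles, modulo $\pi$, of the directions in Lemma~\ref{lem_finite}. Fix a small $\eta>0$, and cut $\{P=t\}$ at the points where $\theta$ is at distance exactly $\eta$ from $\mathcal D$, modulo $\pi$. Since $\theta$ is monotone and $\Theta(t)\le\Theta_0$, this produces at most $N_0$ pieces, where $N_0$ is independent of $t$ and $\eta$.

On a piece of the first kind, $\theta$ stays within $\eta$ of one angle of $\mathcal D$. By \eqref{eq_parts}, the image of this piece under $\Psi_t$ lies within distance $3M\mcF\eta$ of a straight line.

On a piece of the second kind, $\theta$ stays at distance at least $\eta$ from $\mathcal D$. By Lemma~\ref{lem_direction}, the points of a given regular streamline at which this happens form a compact set. On this set $P$ has a positive lower bound, by Lemma~\ref{lem_positive}. So for small $t$ the streamline meets no piece of the second kind. Since $\mu$ is finite, dominated convergence shows that $\mu[\gamma]\to0$ as $t\to0$, uniformly over the pieces $\gamma$ of the second kind. By \eqref{eq_parts}, the diameters of their images tend to zero.

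Hence there is a sequence $t_i\to0$ such that $\partial V_{t_i}$ is covered by $N_0$ strips whose widths tend to zero. Along a subsequence, each strip converges to a line or leaves every compact set. On a closed disc which meets none of the limit lines, the indicator function of $V_{t_i}$ is constant for large $i$. By Lemma~\ref{lem_K}, such a disc has no point of $\partial K$ in its interior. Thus $\partial K$ is contained in finitely many lines, and $K$ is a convex polygon.

Let $e_1,\dots,e_N$ be the outer normals of its sides, and $\sigma_1,\dots,\sigma_N$ their lengths. Then $N\ge3$ and $\sum\sigma_je_j=0$. Conclusion (i) follows from Lemma~\ref{lem_direction} and $|\bv|^2=2(H_\Gamma-P)$. Since $\Phi(Rx)/R\to h_K$, the nonnegative matrix-valued measures $R\,D^2\Phi(Rx)$ converge weakly to
\[
D^2h_K=\sum_{j=1}^N\sigma_j\,e_j^\perp\otimes e_j^\perp\;\mcH^1|_{\mbR_+e_j}.
\]
This limit has no mass at the origin and vanishes in the radial direction. As $0\le P\le e_r\cdot D^2\Phi\,e_r$, we get $RP(Rx)\rightharpoonup0$. Conclusion (ii) now follows from \eqref{eq_Airy}.
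\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_jets}]
Assume that $\bv$ is not a shear flow, so that $P$ is not constant. By Sard's theorem there is a regular streamline, and by assumption it is unbounded. So alternative (a) of Theorem~\ref{thm_topology} holds, and we may normalize $P_\infty=0$. We saw in the proof of that theorem that $\beta\le4k$.

Suppose that $P$ takes a negative value, and choose a regular $t\in(\inf P,0)$. Then $\Theta(t)>0$, so $\beta(t)>0$ by Lemma~\ref{lemma_lower}(a). Hence $\{H=t\}$ is nonempty. It is also compact, so it contains a closed regular streamline, contrary to the assumption. Thus $P\ge0$, and Proposition~\ref{prop_jets} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_semilinear}]
By elliptic estimates, $u$ is bounded in $C^{2,1/2}(\mbR^2)$. So $\bv=\nabla^\perp u$ and $P=F(u)-\frac12|\nabla u|^2$ satisfy the assumptions of Theorem~\ref{thm_main}, with $H=F(u)$ and $\mcF\le k(\sup u-\inf u)$.

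Each component of $\{H=t\}$ contributes at most $2$ to $\beta(t)$, and $F$ maps null sets to null sets. Hence, for almost every $t$,
\begin{equation}\label{eq_beta-F}
\beta(t)\le2k\,\#\{r\in[\inf u,\sup u]:F(r)=t\}.
\end{equation}
The inequality in (i) follows from Theorem~\ref{thm_main}(iii) and the area formula. The bounded function $P$ converges at infinity by Theorem~\ref{thm_main}(i). A limit of translates therefore has constant pressure, and so is one-dimensional.

For (ii), assume that $u$ is not one-dimensional. By \eqref{eq_beta-F}, $\beta$ is essentially bounded. Since $F\ge0$, Modica's estimate \cite{Modica,CGS} gives $|\nabla u|^2\le2F(u)$, that is, $P\ge0$. It also implies that $F(u)$ never vanishes for nonconstant $u$, because $\sqrt F$ is locally Lipschitz. So $F(u)$ approaches its infimum $0$ only at infinity. As $0\le P\le F(u)$, this gives $P_\infty=0$, and Proposition~\ref{prop_jets} applies. Finally, $\frac12|\nabla u|^2+F(u)=|\bv|^2+P$, so the energy in $B_R$ is $R\sum_j\sigma_j+o(R)$.
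\end{proof}

\end{document}
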